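\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Pw}{P_{\omega^\perp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The inhomogeneous Kolmogorov--Vicsek model]{Global well-posedness of the spatially inhomogeneous Kolmogorov--Vicsek model with weakly correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kinetic Vicsek equation with normalized alignment $J/|J|$ is singular where the flux $J$ vanishes. In the spatially inhomogeneous case it has been solved only until the flux first vanishes, or under the assumption that it never does. We remove this restriction when the angular noises of the particles have a positive correlation, however small. For local and nonlocal interactions, in every dimension $d\ge2$, each positive Lipschitz datum generates a unique global solution, with no condition on its size or its flux. We also derive the equation, for all times, from the singular particle system. The local equation is obtained as soon as the mean number of neighbors tends to infinity.
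\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the density $f(t,x,\omega)$ of self-propelled particles with position $x\in\T=(\R/L\mathbb Z)^d$ and direction $\omega\in\Sp=\Sp^{d-1}$, $d\ge2$, governed by
\begin{equation}\label{main}
\begin{aligned}
&df+\omega\cdot\nabla_xf\,dt=\Delta_\omega f\,dt-\nabla_\omega\cdot\Big(f\,\Pw\big(\kappa\,\Omega_f\,dt+\sqrt{2\eta}\,dW\big)\Big),\\
&\Omega_f=\frac{U_f}{|U_f|},\qquad U_f=K*J_f,\qquad J_f=\int_\Sp\omega f\,d\omega .
\end{aligned}
\end{equation}
The constant $\kappa>0$ measures the strength of alignment, and $\Pw=\mathrm{Id}-\omega\otimes\omega$. The kernel $K$ is a probability measure on $\T$, and $K=\delta_0$ gives the local model. The last term is an It\^o differential, $W$ is a Brownian motion in $\R^d$, and $\eta\in[0,1)$. For $\eta=0$, equation \eqref{main} is the kinetic Kolmogorov--Vicsek model of Degond and Motsch \cite{DM}.

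The meaning of $\eta$ is seen on the underlying particle system, a continuous-time form of the model of Vicsek et al.\ \cite{V}:
\begin{equation}\label{particles}
\begin{aligned}
&dX^i=\omega^i\,dt,\qquad d\omega^i=P_{(\omega^i)^\perp}\circ\Big(\kappa\,\Omega^i\,dt+\sqrt{2(1-\eta)}\,dB^i+\sqrt{2\eta}\,dW\Big),\\
&\Omega^i=\frac{U^N(X^i)}{|U^N(X^i)|},\qquad U^N(x)=\frac1N\sum_{j=1}^NK_N(x-X^j)\,\omega^j .
\end{aligned}
\end{equation}
Here $W,B^1,\dots,B^N$ are independent. The noise felt by one particle has the same law for every $\eta$, and the noises of two different particles have correlation $\eta$. The alignment rule is not regularized.

The obstacle to a global theory is the singularity at $U_f=0$. For $\eta=0$ and data independent of $x$, Figalli, Kang and Morales \cite{FKM} proved the bound $|J(t)|\ge e^{-(d-1)t}|J(0)|$, and obtained global well-posedness from a gradient flow structure. Neither tool is available once $f$ depends on $x$. Gamba and Kang \cite{GK} treated the inhomogeneous problem, local or not, under the a priori hypothesis that the flux does not vanish, and proved uniqueness among solutions whose flux is bounded away from zero. Briant, Diez and Merino-Aceituno \cite{BDM} constructed solutions for regular kernels up to the first time at which the flux degenerates, and justified the mean-field limit for short times. Zeros of the flux cannot be excluded in general, since every topological defect of the direction field is one.

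If $\Omega_f$ is replaced by $U_f$, the singularity disappears. The mean-field limit for Lipschitz kernels is then due to Bolley, Ca\~nizo and Carrillo \cite{BCC}. The local version of that model is well posed for short times \cite{BM}, and globally near uniform states of low density \cite{BF}. Bouin and Frouvelle \cite{BF} expect it to be the limit of particles with a shrinking interaction radius and a diverging number of neighbors. Limits of this moderate type go back to Oelschl\"ager \cite{Oe}; see \cite{Di} for alignment by jumps.

We show that any $\eta>0$ resolves both the Cauchy problem and the derivation problem for the singular model. Equation \eqref{main} has a unique global solution for every positive Lipschitz datum, and it depends on the datum and on $K$ in a quantitative way. It is the limit of \eqref{particles} for all times, both for a fixed interaction radius and for any radius $\eps_N\to0$ with $N\eps_N^d\to\infty$. The sharp cutoff used in \cite{V} is allowed. The well-posedness theorem is false for $\eta=0$, as we recall in the Appendix.

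That a common noise can restore well-posedness is a known principle \cite{FGP,DFV,De}, and particle systems with such noise were studied in \cite{CF}. The closest result we know is that of Cardaliaguet and Jourdain \cite{CJ}. They show that an additive finite-dimensional common noise gives weak existence and uniqueness when the drift is a bounded measurable function of the position and of the conditional mean. In \eqref{main} the drift depends discontinuously on a different moment at each point $x$, no noise acts on $x$, and all these moments have to be randomized by one $d$-dimensional Brownian motion.

The proof rests on the following observation. The error in $\Omega_f$ is at most the error in $U_f$ multiplied by $2/|U_f|$. If $U_f$ moved like a Brownian motion, this factor would have mean $O(t^{-1/2})$, which is integrable. For the local model, however, the equation for $J_f$ contains the divergence of a function that is only known to be H\"older continuous, so It\^o's formula cannot be used. We show instead that $J_f$ equals a predictable term plus a nondegenerate Gaussian of size $\ell^{1/2}$ on a time step $\ell$, up to an error $O(\ell^{11/20})$. One-step expansions of this kind were used to study densities in \cite{FP,DR}. A single step is too weak here, so we apply the expansion on twenty nested time scales. This bounds the mean of $1/|U_f|$ along every particle path, and leads to a linear Volterra inequality in $L^1$.

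In Section 2 we fix the notion of solution and state the results. Existence is proved in Section 3, and uniqueness and stability in Section 4. Section 5 treats the particle system. The Appendix records what remains true for $\eta=0$.

\section{Preliminaries and Main results}

\subsection{Weak solutions}
Set $D=\T\times\Sp$, $\sigma=\sqrt{2\eta}$ and $\rho_f=\int_\Sp f\,d\omega$. We denote by $\mathcal W_1$ the Wasserstein distance of order one, and by $\chi_\delta$ a standard mollifier in $x$. Throughout, $W$ is a Brownian motion with respect to a filtration $(\F_t)$, which may be larger than its own.

A \emph{control} is a progressively measurable $\R^d$-valued field $\Omega(t,x,\omega)$ with $|\Omega|\le1$. A \emph{direction field} is a control that does not depend on $\omega$. The linear equation with control $\Omega$ is
\begin{equation}\label{weak}
\langle f(t),\psi\rangle=\langle f_0,\psi\rangle+\int_0^t\big\langle f,\ \omega\cdot\nabla_x\psi+\Delta_\omega\psi+\kappa\,\Omega\cdot\nabla_\omega\psi\big\rangle\,ds+\sigma\int_0^t\langle f,\nabla_\omega\psi\rangle\cdot dW
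\end{equation}
for all $\psi\in C^\infty(D)$. The \emph{energy class} is $C([0,\infty);L^2(D))\cap L^2_{loc}([0,\infty);L^2_xH^1_\omega)$.

A \emph{weak solution} of \eqref{main} is an adapted process $f$, with paths in the energy class, that satisfies \eqref{weak} for a direction field $\Omega$ such that
\begin{equation}\label{sign}
\Omega\cdot U_f=|U_f|\qquad\text{almost everywhere.}
\end{equation}
Thus $\Omega=U_f/|U_f|$ where $U_f\neq0$, and $\Omega$ is free where $U_f=0$. Our uniqueness statement therefore covers every convention at the singularity. In the same way, a solution of \eqref{particles} is any solution, in the probabilistically weak sense, with $|\Omega^i|\le 1$ and $\Omega^i\cdot U^N(X^i)=|U^N(X^i)|$. Such solutions exist by Girsanov's theorem.

\subsection{Calculus on the sphere and the flow of the common noise}
For $e\in\R^d$ and the canonical basis $(e_i)$ we have
\[
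\nabla_\omega(\omega\cdot e)=\Pw e,\qquad \Delta_\omega(\omega\cdot e)=-(d-1)\,\omega\cdot e,\qquad\sum_i(\Pw e_i\cdot\nabla_\omega)^2=\Delta_\omega .
\]
The vector fields $\Pw e$ are conformal. Hence the equation
\[
d\phi_t=\sigma P_{\phi_t^\perp}\circ dW,\qquad\phi_0=\mathrm{id},
\]
defines a flow of smooth conformal diffeomorphisms of $\Sp$ \cite{Ku}. We fix the exponents
\[
\alpha=\tfrac25,\qquad\beta=\tfrac{11}{20},\qquad\theta=\tfrac{499}{1000}.
\]
For $R\ge1$, let $E_t=E_t^R\in\F_t$ be the event that, for all $0\le r\le r'\le t$,
\begin{equation}\label{good}
\begin{gathered}
\|\phi_r\|_{C^5}+\|\phi_r^{-1}\|_{C^5}\le R,\qquad|W_{r'}-W_r|+\|\phi_{r'}-\phi_r\|_{C^2}\le R\,(r'-r)^\theta,\\
\big\|\phi_{r'}-\phi_r-\sigma P_{\phi_r^\perp}(W_{r'}-W_r)\big\|_\infty\le R\,(r'-r)^\beta .
\end{gathered}
\end{equation}
These events decrease with $t$. Since $\theta<1/2$ and $\beta<1$, we have $\Prob(E_T^R)\to1$ as $R\to\infty$, for each $T$. Indeed, $\phi$ and its derivatives solve rough differential equations driven by the Stratonovich lift of $W$, so they are $\theta$-H\"older in time with a remainder of order $2\theta$ \cite[Chapters 8 and 9]{FH}.

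Let $u(t)$ be the pull-back of the measure $f(t)\,dx\,d\omega$ under $(x,\omega)\mapsto(x,\phi_t(\omega))$. By the It\^o--Wentzell formula \cite{Ku,Kr}, equation \eqref{weak} is equivalent to the following equation, which is solved path by path:
\begin{equation}\label{flow}
\partial_tu+\phi_t(\omega)\cdot\nabla_xu=\A_tu-\kappa\nabla_\omega\cdot(u\,\Lambda_t\Omega),\qquad\Lambda_t(\omega)=D\phi_t(\omega)^{-1}P_{\phi_t(\omega)^\perp}.
\end{equation}
Here $\Omega$ is evaluated at $(t,x,\phi_t(\omega))$, and $\A_t$ is the adjoint of
\[
\A_t^*\psi=(1-\eta)\,[\Delta_\omega(\psi\circ\phi_t^{-1})]\circ\phi_t .
\]
The equivalence also holds for measure-valued solutions. By conformality, $\A_t$ and $\A_t^*$ both have the form
\begin{equation}\label{form}
a\,\Delta_\omega+b\cdot\nabla_\omega+b_0 ,
\end{equation}
with real coefficients that are independent of $x$, smooth in $\omega$ and continuous in $t$. On $E_t$ they are bounded in $C^1(\Sp)$ up to time $t$, and $a$ is bounded below by a positive constant.

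The constants $C,c>0$ may depend on $d,L,\kappa,\eta,T,R$. In Sections 3 and 4 they may also depend on $\|f_0\|_{W^{1,\infty}}$ and $\min f_0$. They never depend on $K$, on the controls, or on $N$.

\subsection{Main results}
In the three theorems, $d\ge2$, $L>0$, $\kappa>0$ and $\eta\in(0,1)$ are arbitrary.

\begin{theorem}[Existence and uniqueness]\label{thm-exist}
Let $K$ be a probability measure on $\T$, and let $f_0$ be Lipschitz and positive on $D$. Then \eqref{main} has exactly one global weak solution with datum $f_0$, and it is adapted to the filtration of $W$. Almost surely, $f$ is continuous and positive, Lipschitz in $\omega$ and $\frac25$-H\"older in $x$, locally uniformly in time. For all $0<t\le T$ and $x\in\T$,
\begin{equation}\label{inverse}
\E\Big[\frac{\one_{E_t}}{|U_f(t,x)|}\Big]\le C\,t^{-2/3}.
\end{equation}
In particular, almost surely, $U_f\neq0$ for almost every $(t,x)$.
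\end{theorem}

\begin{theorem}[Stability]\label{thm-stable}
Let $f$ be the solution of Theorem \ref{thm-exist}. Let $f'$ be any weak solution driven by the same $W$, with kernel $K'$ and datum $f_0'\in L^2(D)$. Then
\[
\E\Big[\one_{E_T}\sup_{t\le T}\|f(t)-f'(t)\|_{L^1}\Big]\le C\Big(\|f_0-f_0'\|_{L^1}+\mathcal W_1(K,K')^{2/5}\Big).
\]
\end{theorem}

In particular, the nonlocal solutions converge to the local one as the interaction radius tends to zero.

For the particle system, let $K_1^\circ\ge0$ be a bounded Riemann integrable function with integral one, supported in $(-L/2,L/2)^d$ and positive near the origin. The normalized indicator of a ball is an example. We take
\begin{equation}\label{scaling}
K_N=\eps_N^{-d}K_1^\circ(\cdot/\eps_N),\qquad \eps_N\in(0,1],\qquad\eps_N\to\eps_\infty\ge0,\qquad N\eps_N^d\to\infty ,
\end{equation}
and we let $K$ be the weak limit of $K_N$. Thus $K=\delta_0$ when $\eps_\infty=0$. Write $\mu^N_t=\frac1N\sum_i\delta_{(X^i_t,\omega^i_t)}$.

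\begin{theorem}[Convergence of the particle system]\label{thm-particles}
Assume \eqref{scaling}. Let $f_0\in L^2(D)$ be a probability density, and consider solutions of \eqref{particles} such that $\mathcal W_1(\mu_0^N,f_0)\to0$ in probability.
\begin{enumerate}
\item The laws of $(W,\mu^N)$ are tight for locally uniform convergence in time. Every limit point is the law of $(W,f)$, where $f$ is a global weak solution of \eqref{main} on some filtered probability space, and $U_f\ne0$ almost everywhere on $\{\rho_f>0\}$.
\item If $f_0$ is Lipschitz and positive, and $f$ is the solution of Theorem \ref{thm-exist} driven by the same $W$ as the particles, then for every $T$
\[
\sup_{t\le T}\mathcal W_1(\mu^N_t,f(t))\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) gives global existence for rough data with vacuum. We do not prove uniqueness for such data, and we do not study large times. Our constants blow up as $\eta\to0$. Whether the equation with $\eta=0$ always has a solution whose flux is nonzero almost everywhere is not decided here.
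\end{remark}

\section{Existence}

We first solve the linear equation for a prescribed direction field and show that its flux is seldom small. The solution of \eqref{main} is then found as a fixed point. All times in this section lie in $[0,T]$.

\subsection{Smoothing for the equation without alignment}
Let $S_{s,t}$ be the solution operator of \eqref{flow} with $\Omega=0$, and let $S^*_{s,t}$ be its adjoint.

\begin{lemma}\label{lem-smooth}
On $E_t$, for $\tau=t-s>0$, the operator $S_{s,t}$ is bounded on $L^\infty(D)$ and on $W^{1,\infty}(D)$ by $C$, and
\begin{equation}\label{smooth}
\|\nabla_xS_{s,t}g\|_\infty\le C\tau^{-9/4}\|g\|_\infty,\qquad\|\nabla_\omega S_{s,t}g\|_\infty\le C\tau^{-3/4}\|g\|_\infty .
\end{equation}
The same statements hold for $S^*_{s,t}$.
\end{lemma}

These exponents are not sharp. Sharp $L^2$ bounds for $\eta=0$ are in \cite{BF}. Step 2 below uses the vector field method, which was applied on the sphere in \cite{CDG}.

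\begin{proof}
We only use \eqref{form} and the first line of \eqref{good}. These properties are preserved by reversing time and changing $\phi$ into $-\phi$, so it suffices to treat $S$. We may assume that $\tau\le1$ and that $g$ is smooth. Put $u(r)=S_{s,r}g$.

\emph{Step 1: maximum principle.} The coefficients do not depend on $x$, so $\|u\|_\infty\le C\|g\|_\infty$ and $\|\nabla_xu\|_\infty\le C\|\nabla_xg\|_\infty$. Let $\mathcal P=\partial_r+\phi_r\cdot\nabla_x-a\Delta_\omega-b\cdot\nabla_\omega$. Bochner's formula and Young's inequality give
\[
\mathcal P u^2\le-c|\nabla_\omega u|^2+Cu^2,\qquad\mathcal P|\nabla_\omega u|^2\le C\big(|\nabla_\omega u|^2+u^2+|\nabla_\omega u||\nabla_xu|\big).
\]
The second inequality gives the bound in $W^{1,\infty}$. For $M$ large, $H=(r-s)|\nabla_\omega u|^2+Mu^2$ satisfies $\mathcal PH\le Cu^2+C\tau^2|\nabla_xu|^2$. Hence
\begin{equation}\label{bernstein}
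\|\nabla_\omega S_{s,t}g\|_\infty\le C\big(\tau^{-1/2}\|g\|_\infty+\tau\|\nabla_xg\|_\infty\big).
\end{equation}

\emph{Step 2: decay of one Fourier mode.} The $k$-th Fourier coefficient $w$ of $u$ solves $\partial_rw+ik\cdot\phi_r\,w=\A_rw$. In this step, norms are in $L^2(\Sp)$ and $\nabla=\nabla_\omega$. Let $h=|k|^{-1/2}$. We claim that, for $|k|$ large and $[r_0,r_0+h]\subset[s,t]$,
\begin{equation}\label{onestep}
\|w(r_0+h)\|\le(1-c)\|w(r_0)\| .
\end{equation}
Normalize $\|w(r_0)\|=1$ and put $\mathcal D=\int_{r_0}^{r_0+h}\|\nabla w\|^2dr$. The energy inequality gives
\begin{equation}\label{energy}
\|w(r_0+h)\|^2\le1+Ch-c\mathcal D .
\end{equation}
Choose $r_1$ in the first third of the interval and $r_2$ in the last third, with $\|\nabla w(r_i)\|^2\le3\mathcal D/h$. Set
\[
\Theta(r)=\int_{r_1}^rk\cdot\phi_{r'}\,dr',\qquad Z=\nabla w+iw\nabla\Theta .
\]
Then $\|\Theta\|_{C^3}\le C/h$, and
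\[
(\partial_r+ik\cdot\phi_r)Z=\nabla(\A_rw)+i(\A_rw)\nabla\Theta=a\Delta Z+\mathcal N,
\]
where $\Delta$ is the connection Laplacian and $|\mathcal N|\le C|\nabla^2w|+Ch^{-1}(|\nabla w|+|w|)$. By the definition of $Z$, we may replace $|\nabla^2w|$ by $|\nabla Z|$ in this bound. Testing with $\overline Z$ and absorbing $\nabla Z$, we get
\[
\frac d{dr}\|Z\|\le C\|Z\|+Ch^{-1}(\|\nabla w\|+1).
\]
Since $Z(r_1)=\nabla w(r_1)$, it follows that $\|Z(r_2)\|\le C(1+\sqrt{\mathcal D/h})$.

Let $\Phi=\Theta(r_2)/(|k|(r_2-r_1))$. As $|k|(r_2-r_1)\ge1/(3h)$, we obtain
\begin{equation}\label{wphi}
\|w(r_2)\nabla\Phi\|\le Ch\big(1+\sqrt{\mathcal D/h}\big).
\end{equation}
The function $\tilde\Phi=\Phi\circ\phi_{r_1}^{-1}$ is within $Ch^\theta$ of $p(\omega)=\omega\cdot k/|k|$ in $C^2$, and
\[
d\,|\nabla p|^2-\nabla\cdot(p\nabla p)=d-1 .
\]
For small $h$, the same expression with $\tilde\Phi$ in place of $p$ is therefore at least $1/2$. Multiply it by $|w(r_2)\circ\phi_{r_1}^{-1}|^2$, integrate by parts, and change variables back. At time $r_2$ this gives
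\[
\|w\|^2\le C\|w\nabla\Phi\|\,(\|w\|+\|\nabla w\|)\le C(h+\mathcal D),
\]
where we used \eqref{wphi}. Thus $\|w(r_0+h)\|^2\le C(h+\mathcal D)$. Together with \eqref{energy}, this proves \eqref{onestep}.

\emph{Step 3: conclusion.} We iterate \eqref{onestep} on the first half of $[s,t]$. On the second half we use Nash's $L^2$--$L^\infty$ estimate, which applies because $\partial_r|w|\le\A_r|w|$. For every $k$ this yields
\[
\|w(t)\|_{L^\infty(\Sp)}\le C\tau^{-(d-1)/4}e^{-c\tau|k|^{1/2}}\|g\|_\infty .
\]
Use a smooth Fourier cutoff in $x$ to write $g=g_1+g_2$, where $\|g_i\|_\infty\le C\|g\|_\infty$, $\|\nabla_xg_1\|_\infty\le C\tau^{-9/4}\|g\|_\infty$, and $g_2$ contains only modes $|k|\ge\tau^{-9/4}$. For these modes, $\tau^{-1}\le|k|^{4/9}$ and $\tau|k|^{1/2}\ge|k|^{1/18}$. Summing over $k$ gives $\|\nabla_xS_{s,t}g_2\|_\infty\le C\|g\|_\infty$. Applying Step 1 to $g_1$, we obtain the first estimate in \eqref{smooth}. The second follows by applying \eqref{bernstein} on the final subinterval of length $\tau^{3/2}/2$.
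\end{proof}

\subsection{The equation with a prescribed control}

\begin{lemma}\label{lem-linear}
Let $\Omega$ be a control.
\begin{enumerate}
\item For each initial time and each datum in $L^2(D)$, equation \eqref{flow} has a unique solution in the energy class. The solution operator preserves sign and mass. Any weakly continuous measure-valued solution with the same datum coincides with this solution.
\item If $\Omega$ is a direction field and $f_0$ is Lipschitz and positive, then on $E_t$ the solution with datum $f_0$ satisfies
\begin{equation}\label{apriori}
c\le u\le C,\qquad|\nabla_\omega u|\le C,\qquad|u(r,x,\omega)-u(r,y,\omega)|\le C|x-y|^\alpha
\end{equation}
for all times $r\le t$. The same bounds hold for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Existence follows by adding a vanishing viscosity in $x$ and using the estimate
\[
\frac d{dt}\|u\|_2^2+c\|\nabla_\omega u\|_2^2\le C\|u\|_2^2 .
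\]
The transport velocity is independent of $x$. Mollification in $x$ therefore gives continuity in $L^2$ and justifies this estimate for any solution in the energy class, as well as for its negative part. This proves uniqueness and preservation of sign. Mass is conserved because $\A_t^*1=0$.

If $z$ is the difference of two measure-valued solutions with the same datum at time $s$, then testing with $S^*_{r,t}\psi$ gives
\[
\langle z(t),\psi\rangle=\kappa\int_s^t\langle z(r),\Lambda_r\Omega\cdot\nabla_\omega S^*_{r,t}\psi\rangle\,dr .
\]
By \eqref{smooth}, the total variation satisfies $\|z(t)\|\le C\int_s^t(t-r)^{-3/4}\|z(r)\|\,dr$. The singular Gronwall lemma \cite[Lemma 7.1.1]{He} gives $z=0$.

(2) Since $\Omega$ is independent of $\omega$, the term $F=-\kappa\nabla_\omega\cdot(u\Lambda\Omega)$ satisfies
\[
\|F\|_\infty\le C(\|u\|_\infty+\|\nabla_\omega u\|_\infty).
\]
By \eqref{smooth}, Picard iteration for $u(t)=S_{0,t}f_0+\int_0^tS_{s,t}F(s)\,ds$ converges in the norm on the right-hand side. This bounds $u$, $\nabla_\omega u$ and $F$. By interpolation, $S_{s,t}$ maps $L^\infty$ to $L^\infty_\omega C^\alpha_x$ with norm at most $C(t-s)^{-9/10}$. This is integrable, and the H\"older bound follows. Finally, in non-divergence form \eqref{flow} has a bounded coefficient of order zero. The weak maximum principle then gives $u\ge e^{-Ct}\min f_0$.
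\end{proof}

We write $G^\Omega_{s,t}$ for the solution operator expressed in the original variables. Its construction is causal, so $G^\Omega_{0,t}f_0$ is adapted.

\subsection{The flux is seldom small}
In this subsection $f_0$ is Lipschitz and positive, $\Omega$ is any direction field, $f=G^\Omega_{0,\cdot}f_0$, and $U=K*J_f$. For $r<t$ and $\ell=t-r$ we define the $\F_r$-measurable fields
\[
U_{r,t}=K*\!\int_\Sp\omega\,f(r,\cdot-\ell\omega,\omega)\,d\omega,\qquad A_{r,t}=\sigma K*\!\int_\Sp\Pw\,f(r,\cdot-\ell\omega,\omega)\,d\omega .
\]
The matrix $A_{r,t}(x)$ is symmetric. By \eqref{apriori}, $c\,\mathrm{Id}\le A_{r,t}\le C\,\mathrm{Id}$ on $E_r$. This lower bound is the only place in Sections 3 and 4 where $\eta>0$ is used.

\begin{lemma}\label{lem-expand}
On $E_t$, for $0<\ell=t-r\le1$ and all $x$,
\[
\big|U(t,x)-U_{r,t}(x)-A_{r,t}(x)(W_t-W_r)\big|\le C\ell^\beta .
\]
\end{lemma}

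\begin{proof}
It suffices to take $K=\delta_0$ and convolve afterwards. Let $\delta=\ell^{11/8}$, so that $\delta^\alpha=\ell^\beta$. For $r\le r'\le t$ set
\[
\psi_{r'}(y,\omega)=\phi_t(\omega)\,\chi_\delta\big(x-(t-r')\phi_r(\omega)-y\big),\qquad I(r')=\int_D\psi_{r'}\,u(r')\,dy\,d\omega .
\]
With $F$ as in the previous proof,
\[
I'=\int_D\big(\partial_{r'}\psi+\phi_{r'}\cdot\nabla_y\psi+\A^*_{r'}\psi\big)u+\int_D\psi F .
\]
By \eqref{apriori}, $|\nabla^j\chi_\delta*u|\le C\delta^{\alpha-j}$ for $j=1,2$. The first two terms combine to give the factor $\phi_r-\phi_{r'}=O(\ell^\theta)$ times $\nabla\chi_\delta$. In the third term, each $\omega$-derivative that falls on $\chi_\delta$ produces a factor $O(\ell)$. The source $F$ is bounded. Hence
\[
|I(t)-I(r)|\le C\ell\big(1+\ell^\theta\delta^{\alpha-1}+\ell^2\delta^{\alpha-2}\big)\le C\ell^\beta,
\]
because $1+\theta>11/8$ and $3>11/4$. Removing the mollifier costs $C\delta^\alpha$, so
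\[
J_f(t,x)=\int_\Sp\phi_t(\omega)\,u(t,x,\omega)\,d\omega=\int_\Sp\phi_t(\omega)\,u\big(r,x-\ell\phi_r(\omega),\omega\big)\,d\omega+O(\ell^\beta).
\]
We now insert the expansion of $\phi_t$ from \eqref{good} and take $\phi_r(\omega)$ as the variable of integration.
\end{proof}

\begin{lemma}\label{lem-small}
Let $s<t$, and let $X_r=X_s+\int_s^rv$ be a curve in $\T$, with $X$ and $v$ adapted. Suppose that for every $p\ge2$ there is a constant $M_p$ with
\begin{equation}\label{curve}
\E\big[|v_{r'}-v_r|^p\,\big|\,\F_s\big]\le M_p\,(r'-r)^{p/2},\qquad s\le r\le r'\le t .
\end{equation}
Then, with $C$ depending also on the $M_p$,
\[
\E\Big[\frac{\one_{E_t}}{|U(t,X_t)|}\,\Big|\,\F_s\Big]\le C\,(t-s)^{-2/3}.
\]
\end{lemma}

\begin{proof}
All probabilities below are conditional on $\F_s$. Put $Y=U(t,X_t)$, $\tau=\min(t-s,1)$, $q=\beta/\theta$ and $n=20$. We shall show that
\begin{equation}\label{tail}
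\Prob\big(E_t,\ |Y|\le\tau^\theta\eps\big)\le C\tau^{-1/25}\eps^{3/2}\qquad\text{for all }\eps>0 .
\end{equation}
Integrating this tail bound gives $\E[\one_{E_t}/|Y|]\le C\tau^{-\theta-1/25}$, which is enough.

We may assume that $\eps$ is small. Write $\eps=\zeta^{\beta q^{n-1}}$ with $\zeta^{q-1}\le1/2$, and for $0\le j\le n$ set
\[
\ell_j=\tau\zeta^{q^j},\qquad r_j=t-\ell_j,\qquad x_j=X_{r_j}+\ell_jv_{r_j}.
\]
Then $s\le r_0<\dots<r_n<t$ and $r_{j+1}-r_j\ge\ell_j/2$. The vector $Y_j=U_{r_j,t}(x_j)$ and the matrix $A_j=A_{r_j,t}(x_j)$ are $\F_{r_j}$-measurable.

Let $\mathcal B$ be the event that $|X_t-x_j|>\ell_j^{11/8}$ for some $j$. By \eqref{curve}, $\E|X_t-x_j|^p\le M_p\ell_j^{3p/2}$. Hence $\Prob(\mathcal B)\le C\zeta^{p/8}\le C\eps^{3/2}$, if $p$ is fixed large enough.

On $E_t\setminus\mathcal B$, the H\"older bound in \eqref{apriori} and Lemma \ref{lem-expand} give
\[
|Y-Y_j-A_j(W_t-W_{r_j})|\le C\ell_j^\beta .
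\]
For $j<n$ we also have $|A_j(W_t-W_{r_{j+1}})|\le C\ell_{j+1}^\theta$. Each of the numbers $\ell_j^\beta$, $\ell_{j+1}^\theta$ and $\tau^\theta\eps$ is at most $\tau^\theta\zeta^{\beta q^j}$. Consequently the event $(E_t\setminus\mathcal B)\cap\{|Y|\le\tau^\theta\eps\}$ is contained in each of the events
\[
H_j=\Big\{A_j\ge c\,\mathrm{Id},\quad\big|Y_j+A_j(W_{r_{j+1}}-W_{r_j})\big|\le C\tau^\theta\zeta^{\beta q^j}\Big\}\in\F_{r_{j+1}},\qquad0\le j<n .
\]
Given $\F_{r_j}$, the event $H_j$ confines a Gaussian vector with covariance at least $(\ell_j/2)\,\mathrm{Id}$ to a ball of radius $C\tau^\theta\zeta^{\beta q^j}$. Since $d\ge2$,
\[
\Prob(H_j\mid\F_{r_j})\le C\,\frac{\tau^{2\theta}\zeta^{2\beta q^j}}{\ell_j}=C\tau^{2\theta-1}\zeta^{(2\beta-1)q^j}.
\]
Conditioning successively, we find
\[
\Prob(H_0\cap\dots\cap H_{n-1})\le C\tau^{-n(1-2\theta)}\eps^\gamma,\qquad\gamma=\frac{2\beta-1}{\beta-\theta}\,(1-q^{-n}).
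\]
Here $n(1-2\theta)=1/25$. Moreover $q^n>(11/10)^{20}>6$, so $\gamma>\frac{100}{51}\cdot\frac56>\frac32$. This proves \eqref{tail}.
\end{proof}

The curve need not be related to the field $\Omega$ that defines $U$. We may therefore let it follow a second direction field.

\begin{proposition}\label{prop-key}
Let $\Omega'$ be a direction field, $z\in\T$ and $s<t$. For every nonnegative $\F_s$-measurable $g$ with values in $L^2(D)$,
\[
\E\Big[\one_{E_t}\int_D\frac{G^{\Omega'}_{s,t}g(x,\omega)}{|U(t,x+z)|}\,dx\,d\omega\Big]\le C\,(t-s)^{-2/3}\,\E\big[\one_{E_s}\|g\|_{L^1}\big].
\]
\end{proposition}

\begin{proof}
Extend the probability space by an independent Brownian motion $B$ and an independent point $(X_s,\omega_s)$, uniformly distributed in $D$. On $[s,t]$ consider
\[
dX=\omega\,dr,\qquad d\omega=\Pw\circ\big(\kappa\,\Omega'(r,X)\,dr+\sqrt{2(1-\eta)}\,dB+\sigma\,dW\big).
\]
We construct a solution by solving the equation without $\Omega'$ and applying Girsanov's theorem to $B$. The Girsanov density has mean one conditionally on $\F_\infty$ and on the starting point. So the law of these objects is unchanged, and $W$ remains a Brownian motion in the enlarged filtration.

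Given $\F_\infty$, the process $(X_r,\phi_r^{-1}(\omega_r))$ is a diffusion whose forward equation is \eqref{flow} with control $\Omega'$. By Lemma \ref{lem-linear}(1), for every $\psi\ge0$,
\[
\int_D\psi\,G^{\Omega'}_{s,t}g=|D|\;\E\big[g(X_s,\omega_s)\,\psi(X_t,\omega_t)\,\big|\,\F_\infty\big].
\]
The velocity $\omega_r$ is an It\^o process with bounded coefficients. It therefore satisfies \eqref{curve}, with constants depending only on $p,d,\kappa,T$. We apply Lemma \ref{lem-small} to $X+z$ on the extended space and use $E_t\subset E_s$.
\end{proof}

\subsection{Comparison of two direction fields}
For a random field $Z(t,x)$ we write $\nn{Z}_t=\E[\one_{E_t}\|Z(t)\|_{L^1(\T)}]$.

\begin{proposition}\label{prop-compare}
Let $f$, $\Omega$ and $U$ be as in the previous subsection. Let $f'=G^{\Omega'}_{0,\cdot}f_0'$, where $\Omega'$ is a direction field and $f_0'\in L^2(D)$. Put $U'=K'*J_{f'}$, and let $\tilde\Omega$ be a direction field with $\tilde\Omega\cdot U'=|U'|$. Then, on $E_t$,
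\begin{equation}\label{L1}
\|f(t)-f'(t)\|_{L^1}\le\|f_0-f_0'\|_{L^1}+C\int_0^t\|\Omega(s)-\Omega'(s)\|_{L^1}\,ds .
\end{equation}
Moreover, with $\delta_*=\|f_0-f_0'\|_{L^1}+\mathcal W_1(K,K')^\alpha$, for almost every $t$ we have
\begin{equation}\label{volterra}
\nn{U/|U|-\tilde\Omega}_t\le C\delta_*\,t^{-2/3}+C\int_0^t(t-s)^{-2/3}\nn{\Omega-\Omega'}_s\,ds .
\end{equation}
\end{proposition}

\begin{proof}
The difference $f-f'$ solves the linear equation with control $\Omega'$ and source $-\kappa\nabla_\omega\cdot(f\Pw(\Omega-\Omega'))$. By \eqref{apriori}, this source is bounded pointwise by $C|\Omega-\Omega'|$ on $E_t$. Duhamel's formula for \eqref{flow} and positivity give
\begin{equation}\label{duhamel}
|f-f'|(t)\le G^{\Omega'}_{0,t}|f_0-f_0'|+C\int_0^tG^{\Omega'}_{s,t}|\Omega-\Omega'|(s)\,ds .
\end{equation}
Conservation of mass now implies \eqref{L1}.

Next, whenever $U\neq0$,
\begin{equation}\label{elementary}
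\Big|\frac U{|U|}-\tilde\Omega\Big|\le\frac{2|U-U'|}{|U|}.
\end{equation}
This includes the case $U'=0$, where the right-hand side equals $2$. By the H\"older continuity of $J_f$,
\[
|U-U'|\le K'*|J_f-J_{f'}|+C\,\mathcal W_1(K,K')^\alpha .
\]
Therefore
\[
\nn{U/|U|-\tilde\Omega}_t\le2\int_\T\E\Big[\one_{E_t}\int_D\frac{|f-f'|(t,x,\omega)}{|U(t,x+z)|}\,dx\,d\omega\Big]K'(dz)+C\,\mathcal W_1(K,K')^\alpha\,\nn{1/|U|}_t .
\]
In the first term we insert \eqref{duhamel} and apply Proposition \ref{prop-key}. In the second we apply Lemma \ref{lem-small} to constant curves. This gives \eqref{volterra}.
\end{proof}

\subsection{Proof of the existence in Theorem \ref{thm-exist}}
For a direction field $\Omega$, let $\mathcal T\Omega=U/|U|$, where $U=K*J_f$ and $f=G^\Omega_{0,\cdot}f_0$. We set $\mathcal T\Omega=0$ on the null set where $U=0$. By \eqref{volterra},
\begin{equation}\label{contraction}
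\nn{\mathcal T\Omega-\mathcal T\Omega'}_t\le C\int_0^t(t-s)^{-2/3}\nn{\Omega-\Omega'}_s\,ds .
\end{equation}
Let $\Omega^0=0$ and $\Omega^{n+1}=\mathcal T\Omega^n$. These fields are adapted to the filtration of $W$, and iteration of \eqref{contraction} gives
\[
\nn{\Omega^{n+1}-\Omega^n}_t\le\frac{C^{n+1}\,t^{n/3}}{\Gamma(1+n/3)} .
\]
The right-hand side is summable for every $R$ and $T$. Hence $\Omega^n$ converges almost everywhere to a direction field $\Omega$, and \eqref{contraction} shows that $\mathcal T\Omega=\Omega$. Thus $f=G^\Omega_{0,\cdot}f_0$ is a global weak solution.

Its regularity and positivity follow from \eqref{apriori} and from continuity in $L^2$. The bound \eqref{inverse} is Lemma \ref{lem-small} for a constant curve. Note also that $f$ is a measurable function of the path $W$, and that this function is the same on every probability space. \qed

\section{Uniqueness and Stability}

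\subsection{Proof of Theorem \ref{thm-stable}}
Let $f$ be the solution just constructed, with direction field $\Omega$. Let $f'$ be a weak solution as in the statement, with direction field $\Omega'$. By Lemma \ref{lem-linear}(1), $f'=G^{\Omega'}_{0,\cdot}f_0'$. By \eqref{sign}, we may take $\tilde\Omega=\Omega'$ in Proposition \ref{prop-compare}. The bounded function $e(t)=\nn{\Omega-\Omega'}_t$ then satisfies
\[
e(t)\le C\delta_*t^{-2/3}+C\int_0^t(t-s)^{-2/3}e(s)\,ds .
\]
The singular Gronwall lemma gives $\int_0^Te\le C\delta_*$, and \eqref{L1} completes the proof. \qed

\subsection{Proof of the uniqueness in Theorem \ref{thm-exist}}
Take $f_0'=f_0$ and $K'=K$ in the estimate just proved. Then $f=f'$ on $[0,T]$, almost surely on $E_T^R$. Let $R\to\infty$ and then $T\to\infty$. \qed

\section{Convergence of the particle system}

We argue by compactness. The field $U^N$ varies on the scale $\eps_N$, so weak convergence of $\mu^N$ does not suffice, and we first prove strong compactness of local averages. Also, the limit of the fields $\Omega^i$ could a priori depend on $\omega$ where the flux vanishes. We therefore show that this set is negligible for arbitrary controls.

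\subsection{A local law of large numbers}
By \eqref{scaling}, we can partition $\T$ into $M_N$ cubes $Q$ of side $h_N$, with $h_N/\eps_N\to0$ and $M_N/N\to0$. For a measure $\mu$ on $D$, let
\[
j_\mu=(\rho_\mu,J_\mu)=\int_\Sp(1,\omega)\,\mu(\cdot,d\omega).
\]
Write $j^N=(\rho^N,J^N)$ for $j_{\mu^N}$. Let $\bar j^N=(\bar\rho^N,\bar J^N)$ be the function equal to $j^N(Q)/|Q|$ on each cube $Q$. The next lemma plays the role of the two-block estimate of \cite{GPV}.

\begin{lemma}\label{lem-block}
For every $T$,
\[
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \E\int_0^T\big\|\bar j^N(t)-\chi_\delta*j^N(t)\big\|_{L^1(\T)}\,dt=0 .
\]
\end{lemma}

\begin{proof}
Fix $0<\ell\le t\le T$. Apply Girsanov's theorem to the $B^i$ so as to remove the alignment terms on $[t-\ell,t]$. This produces an equivalent probability $\mathbf Q$, with relative entropy
\[
H(\Prob\mid\mathbf Q)\le\frac{\kappa^2N\ell}{4(1-\eta)} .
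\]
Let $\mathcal H$ be generated by $\F_{t-\ell}$ and $(W_r)_{r\le t}$. Under $\mathbf Q$, the states of the particles at time $t$ are independent given $\mathcal H$. Put
\[
g=\E^{\mathbf Q}[\mu_t^N\mid\mathcal H],\qquad\Phi=\sum_Q|j^N(t,Q)-j_g(Q)| .
\]
By independence and the Cauchy--Schwarz inequality,
\[
\E^{\mathbf Q}[\Phi\mid\mathcal H]\le\sum_Q\sqrt{2\rho_g(Q)/N}\le\sqrt{2M_N/N}.
\]
Moving one particle changes $\Phi$ by at most $2\sqrt2/N$. The bounded differences inequality \cite{Mc} thus gives
\[
\log\E^{\mathbf Q}e^{\lambda\Phi}\le\lambda\sqrt{2M_N/N}+\lambda^2/N,\qquad\lambda>0 .
\]
We insert this in the entropy inequality $\lambda\E\Phi\le H(\Prob\mid\mathbf Q)+\log\E^{\mathbf Q}e^{\lambda\Phi}$, with $\lambda=N\sqrt\ell$, and obtain
\begin{equation}\label{Phi}
\E\Phi\le\sqrt{2M_N/N}+C\sqrt\ell .
\end{equation}

In the coordinates of \eqref{flow}, $g$ is the image of $\mu^N_{t-\ell}$ under $S_{t-\ell,t}$, which commutes with $\nabla_x$. By duality and the estimate \eqref{smooth} for $S^*$, the measure $\nabla_xj_g$ has total variation at most $C\ell^{-9/4}$ on $E_T$. On this event we therefore have
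\[
\|\bar j^N-j_g\|_{L^1}\le\Phi+Ch_N\ell^{-9/4},\qquad\|j_g-\chi_\delta*j_g\|_{L^1}\le C\delta\ell^{-9/4}.
\]
In addition, $\|\chi_\delta*(\bar j^N-j^N)\|_{L^1}\le Ch_N/\delta$. The integrand in the statement never exceeds $4$. Combining these bounds with \eqref{Phi}, we see that the upper limit in $N$ is at most
\[
C\big(\sqrt\ell+\delta\ell^{-9/4}\big)+4T\,\big(1-\Prob(E_T^R)\big).
\]
Let $\delta\to0$, then $\ell\to0$, and then $R\to\infty$.
\end{proof}

\subsection{Non-vanishing of the flux for general controls}

\begin{lemma}\label{lem-nonzero}
Let $0\le f_0\in L^2(D)$, let $\Omega$ be any control, and let $f=G^\Omega_{0,\cdot}f_0$. Then, almost surely, $U_f\neq0$ almost everywhere on $\{K*\rho_f>0\}$.
\end{lemma}

\begin{proof}
The stochastic term in \eqref{main} is $V\cdot dW$, where $V=-\sigma(\nabla_\omega f-(d-1)\omega f)$. We have
\[
\|V\|_2^2=2\eta\big(\|\nabla_\omega f\|_2^2+(d-1)^2\|f\|_2^2\big).
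\]
Since $\eta<1$, It\^o's formula for $\|f\|_2^2$, justified by mollifying in $x$, shows that $\E\int_0^T\|f\|^2_{L^2_xH^1_\omega}\,dt<\infty$.

Let $e^{t\mathcal L}$ be the contraction semigroup on $L^2(D)$ associated with $\mathcal L=\Delta_\omega-\omega\cdot\nabla_x$, and put $F=\kappa f\Pw\Omega$. For $t>\ell$ we have $f(t)=e^{\ell\mathcal L}f(t-\ell)+I_1+I_2$, where
\[
I_1=-\int_{t-\ell}^te^{(t-r)\mathcal L}\nabla_\omega\cdot F(r)\,dr,\qquad I_2=\int_{t-\ell}^te^{(t-r)\mathcal L}V(r)\cdot dW_r .
\]
Let $|\!|\!|\cdot|\!|\!|$ denote the $L^2$ norm in all variables, including $t\le T$ and the random parameter. The energy estimate gives $|\!|\!|I_1|\!|\!|\le\sqrt\ell\,|\!|\!|F|\!|\!|$. For fields with $\nabla_\omega\cdot F\in L^2$ we have the better bound $\ell\,|\!|\!|\nabla_\omega\cdot F|\!|\!|$. Such fields are dense, so $|\!|\!|I_1|\!|\!|=o(\sqrt\ell)$ as $\ell\to0$. It\^o's isometry, the strong continuity of the semigroup, and the continuity of time translations in $L^2$ give
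\[
|\!|\!|I_2-V(t-\ell)\cdot(W_t-W_{t-\ell})|\!|\!|=o(\sqrt\ell).
\]
We multiply by $\omega$, integrate over $\Sp$ and convolve with $K$. This yields
\[
U_f(t,x)=Y_\ell(t,x)+A(t-\ell,x)(W_t-W_{t-\ell})+o(\sqrt\ell)\quad\text{in }L^2,\qquad A=\sigma K*\!\int_\Sp\Pw f\,d\omega,
\]
where $Y_\ell(t,x)$ is $\F_{t-\ell}$-measurable.

Fix $a,\gamma>0$. If $A(t-\ell,x)\ge a\,\mathrm{Id}$, the sum of the first two terms has modulus at most $\gamma\sqrt\ell$ with conditional probability at most $C(\gamma/a)^d$. The remainder exceeds $\gamma\sqrt\ell$ on a set whose measure tends to zero. Also, $A(t-\ell,x)\to A(t,x)$ in measure. Letting $\ell\to0$ and then $\gamma\to0$, we conclude that $\{U_f=0,\ A\ge2a\,\mathrm{Id}\}$ is a null set for $\Prob\otimes dt\,dx$. Finally, $A$ is positive definite wherever $K*\rho_f>0$, because $1-(\omega\cdot e)^2>0$ for almost every $\omega$ when $|e|=1$.
\end{proof}

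\subsection{Proof of Theorem \ref{thm-particles}}

\emph{Step 1: the limit solves a linear equation.} The particles are It\^o processes with bounded coefficients. Hence $\E\,\mathcal W_1(\mu^N_t,\mu^N_s)^4\le C|t-s|^2$, and $(\mu^N)$ is tight. The vector measures
\[
m^N=\frac1N\sum_i\Omega^i_t\,\delta_{(X^i_t,\omega^i_t)}\,dt
\]
satisfy $|m^N|\le\mu^N_t\,dt$. By Skorokhod's theorem we may assume that, along a subsequence, $(W,\mu^N,m^N)$ converges almost surely. We call the limit $(W,\mu,m)$.

The independence of the increments of $W$ from the past passes to the limit. So $W$ is a Brownian motion for the filtration generated by $(W,\mu,m)$. Since $|m|\le\mu_t\,dt$, we can write $m=\Omega'\mu_t\,dt$ for a control $\Omega'$.

By It\^o's formula, $\mu^N$ satisfies \eqref{weak}, with $m^N$ in the alignment term, up to a martingale of variance $O(1/N)$. The stochastic integrals converge by \cite{KP}. Thus $\mu$ is a measure-valued solution of \eqref{weak} with control $\Omega'$. By Lemma \ref{lem-linear}(1), $\mu_t=f(t)\,dx\,d\omega$ with $f=G^{\Omega'}_{0,\cdot}f_0$.

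\emph{Step 2: identification of the control.} For fixed $\delta$ we have $\chi_\delta*j^N\to\chi_\delta*j_f$. Lemma \ref{lem-block} then shows that, along a further subsequence and almost surely,
\begin{equation}\label{strong}
\bar\rho^N\to\rho_f,\qquad\bar J^N\to J_f\qquad\text{in }L^1((0,T)\times\T)\text{ for every }T .
\end{equation}
Let $O_N(z)=\sup\{|K_N(z')-K_N(z)|:|z'-z|\le2\sqrt d\,h_N\}$. Since $K_1^\circ$ is Riemann integrable and $h_N/\eps_N\to0$, we have $\|O_N\|_{L^1}\to0$. If $x$ and $y$ lie in the same cube, then
\[
|U^N(x)-K_N*\bar J^N(y)|\le O_N*\bar\rho^N(y).
\]
By \eqref{strong}, $K_N*\bar J^N\to U_f$ and $O_N*\bar\rho^N\to0$ in $L^1$. Averaging over $y$ in each cube and using \eqref{strong} once more, we obtain, for every continuous field $H(t,x)$,
\begin{equation}\label{sample}
\limsup_{N\to\infty}\int_0^T\!\!\int_\T\min(1,|U^N-H|)\,d\rho^N_t\,dt\le\int_0^T\!\!\int_\T\min(1,|U_f-H|)\,\rho_f\,dx\,dt .
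\end{equation}

For $|\Omega|\le1$, consider
\[
\Psi(\Omega,U)=\frac{|U|-\Omega\cdot U}{1+|U|}\in[0,2].
\]
This function is affine in $\Omega$ and Lipschitz in $U$. Let $\Omega^N$ be the density of $m^N$ with respect to $\mu_t^N\,dt$. The alignment rule says that $\Psi(\Omega^N,U^N)=0$ almost everywhere for this measure. Weak convergence and \eqref{sample} therefore give
\[
\int_0^T\!\!\int_D\Psi(\Omega',H)f=\lim_{N\to\infty}\int_0^T\!\!\int_D\Psi(\Omega^N,H)\,d\mu^N_t\,dt\le C\int_0^T\!\!\int_\T\min(1,|U_f-H|)\,\rho_f .
\]
Letting $H\to U_f$ almost everywhere, we find
\begin{equation}\label{limit-sign}
\Omega'\cdot U_f=|U_f|\qquad\text{almost everywhere on }\{f>0\}.
\end{equation}

The kernel $K$ is either $\delta_0$ or has a density that is positive near the origin. In both cases, $K*\rho_f>0$ almost everywhere on $\{\rho_f>0\}$. By Lemma \ref{lem-nonzero}, $U_f\neq0$ there. Now \eqref{limit-sign} shows that $f\Omega'=f\,U_f/|U_f|$. Hence $f$ is a weak solution of \eqref{main}, with direction field equal to $U_f/|U_f|$ where $U_f\ne0$ and to zero elsewhere. This proves (1).

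\emph{Step 3: convergence in probability.} Suppose that $f_0$ is Lipschitz and positive. By Theorem \ref{thm-exist}, every limit point satisfies $f=\mathsf F(W)$ for one and the same measurable map $\mathsf F$. So the whole sequence $(W,\mu^N)$ converges in law to $(W,\mathsf F(W))$. The law of $W$ does not depend on $N$. We can therefore approximate $\mathsf F$ in probability by continuous maps, using Lusin's theorem, and conclude that
\[
\E\sup_{t\le T}\mathcal W_1\big(\mu^N_t,\mathsf F(W)(t)\big)\to0 .
\]
This proves (2). \qed

\appendix
\section{}

We collect what the preceding arguments give for independent noises.

\begin{proposition}\label{prop-zero}
Consider \eqref{main} and \eqref{particles} with $\eta=0$.
\begin{enumerate}
\item A positive constant datum has infinitely many weak solutions whose flux is nonzero for all $t>0$.
\item Let $f_0$ be Lipschitz and positive, and let $f^n$ be the solutions of Theorem \ref{thm-exist} for a sequence $\eta_n\to0$. Almost surely, $(f^n)$ is relatively compact for locally uniform convergence, and each limit point is a global weak solution for $\eta=0$, in the sense of \eqref{weak} and \eqref{sign}.
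\item Assume \eqref{scaling} and $\mathcal W_1(\mu_0^N,f_0)\to0$ in probability. If $f$ is a bounded deterministic weak solution on $[0,T]$ with datum $f_0$ and $\inf|U_f|>0$, then $\sup_{t\le T}\mathcal W_1(\mu^N_t,f(t))\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a constant control $e\in\Sp$. By symmetry, the solution of the linear equation is independent of $x$ and has flux $y(t)e$, where
\[
y'=-(d-1)y+\kappa\int_\Sp\big(1-(\omega\cdot e)^2\big)f\,d\omega,\qquad y(0)=0 .
\]
Thus $y>0$ for $t>0$, and \eqref{sign} holds.

(2) By continuity of the solution map for rough differential equations \cite{FH}, almost surely the flows converge to the identity in $C^5$, and they satisfy \eqref{good} on $[0,T]$ with one value of $R$. The bounds \eqref{apriori} are uniform for $\eta\le1/2$. By \eqref{flow}, $\partial_tu^n$ is bounded in $W^{-1,\infty}$. Hence a subsequence converges uniformly, and the direction fields converge weakly-$*$. Both \eqref{flow} and \eqref{sign} pass to the limit.

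(3) Lemma \ref{lem-block} and the proof of Theorem \ref{thm-particles} up to \eqref{limit-sign} do not use $\eta>0$. So every limit point $f'$ solves \eqref{weak} for a control $\Omega'$ with $\Omega'\cdot U_{f'}=|U_{f'}|$, after modifying $\Omega'$ on $\{f'=0\}$. By \eqref{elementary}, $\|\Omega_f-\Omega'\|_2\le C\|f-f'\|_2$. The energy estimate then gives
\[
\frac d{dt}\|f-f'\|_2^2\le C\|f-f'\|_2^2+C\|f\|_\infty^2\|\Omega_f-\Omega'\|_2^2\le C\|f-f'\|_2^2 ,
\]
and so $f'=f$.
\end{proof}

\end{document}
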